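\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fat}[1]{#1\mbox{-dim}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Optimal Dependency on the Number of Categories\\ for Margin Multi-category Classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Running Title}: Optimal Dependency on the Number of Categories

\begin{abstract}
How a guaranteed risk must depend on the number $C$ of categories is a long-standing question in the theory of margin classifiers. We answer it for learning rules that may return a classifier outside the class. For every bounded class of score functions and every cost matrix, we construct a stochastic classifier whose risk is at most the smallest empirical risk with margin $\gamma$, plus $2/\gamma$ times the empirical Rademacher complexity of the scores of the observed categories, plus a confidence term. The number $C$ does not appear, and no such bound can hold for classifiers taken in the class. A second bound, free of $C$ and of logarithmic factors, involves a combinatorial dimension of the differences of two scores. It yields the minimax excess risk under hypotheses on the fat-shattering dimensions of the component classes, jointly in $C$, $\gamma$ and the sample size $m$. When these dimensions grow as $\epsilon^{-p}$, the rate is $\sqrt{C\gamma^{-p}/m}$ for every $p>0$.
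\end{abstract}

\section{Introduction}

A margin classifier computes one score per category and selects the highest. With two categories, its risk is controlled by its empirical margin risk and by the Rademacher complexity of a class of real-valued functions. With $C$ categories, the maximum over the competing scores has to be removed from the complexity term, and this has a price. The price was a factor $C^2$ in \cite{KP} and a factor $C$ in \cite{KMS}. Guermeur \cite{G17} made the dependency sublinear and asked for its optimal form under minimal learnability hypotheses. The question was later posed jointly for $C$, the sample size $m$ and the margin $\gamma$ \cite{MLG,G20}. The best general bounds \cite{MLG,FR,LDZK} still contain logarithmic factors in $C$ or $m$. In structured prediction, where $C$ is exponential in the size of the output, even these are large.

All these bounds hold uniformly over the class. We know from Daniely and Shalev-Shwartz \cite{DS} that a good multi-category learning rule may have to leave the class. We show that a rule with this freedom pays nothing for the maximum, whatever the class $\G$. Our main result is a classifier $\hat h$ that satisfies, with probability at least $1-\delta$,
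$$
L(\hat h)\le\inf_{g\in\G}L_{\gamma,m}(g)
+\frac2\gamma\,\E_{\sigma}\Big[\sup_{g\in\G}\frac1m\sum_{i=1}^m\sigma_i\,g_{Y_i}(X_i)\Big]
+2\sqrt{\frac{\ln(4/\delta)}{m}} .
$$
The complexity term involves one score per example, that of its own category. We then determine the minimax excess risk in the framework of \cite{G17}. It grows exactly as $\sqrt{C/m}$, whereas a uniform bound cannot be smaller than $\sqrt{C\ln(C)/m}$ in general.

Section~\ref{sec:framework} fixes the setting. Section~\ref{sec:master} proves the lemma that takes the place of vector contraction, and Section~\ref{sec:rad} deduces the bound above. Section~\ref{sec:fat} contains the combinatorial bound and the minimax rates. Section~\ref{sec:conclusions} concludes. The appendix collects two classical results and a technical lemma.

\section{Margin multi-category classifiers}
\label{sec:framework}

We use the setting of \cite{G17}, extended to coupled component functions and to general costs.

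\subsection{Theoretical framework}

Write $[n]=\{1,\dots,n\}$. Let $\X$ be the description space, $\Y=[C]$ with $C\ge2$, and $\Z=\X\times\Y$. The sample $\mathbf Z_m=(Z_i)_{i\le m}$, with $Z_i=(X_i,Y_i)$, is drawn from $P^m$, where $P$ is an arbitrary unknown probability measure on $\Z$. The mean and the empirical mean of a function $\xi$ are denoted by $P\xi$ and $P_m\xi$. All suprema and selections are assumed to be measurable, which is automatic if $\X$ is countable. The letters $K$ and $c$ stand for positive absolute constants, whose values may change between statements.

\begin{definition}[Score functions]
\label{def:scores}
$\G$ is a nonempty class of functions $g=(g_k)_{k\le C}$ from $\X$ into $[-M,M]^C$, and $\G_k=\{g_k:g\in\G\}$. It is a \emph{product class} if $\G=\prod_k\G_k$. We set
$$
\Delta_g(x,k,l)=\tfrac12\big(g_k(x)-g_l(x)\big),\qquad
f_g(x,k)=\min_{l\ne k}\Delta_g(x,k,l).
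$$
The decision rule $\mathrm{dr}_g$ maps $x$ to the first category of highest score.
\end{definition}

Throughout, $g$ is also regarded as a \emph{real-valued} function on $\Z$, through
$$
g(z)=g_y(x)\quad\text{for } z=(x,y).
$$
The Rademacher complexity and the fat-shattering dimension of $\G$ always refer to this scalar class.

\begin{definition}[Classifiers and risk]
A \emph{cost matrix} is a map $\ell:\Y^2\to[0,1]$ with $\ell(k,k)=0$, where $\ell(l,k)$ is the cost of answering $l$ when the category is $k$. The \emph{standard cost} is $\one_{\{l\ne k\}}$. A \emph{classifier} $h$ maps each $x$ to a probability vector $(h_l(x))_{l\le C}$. It is \emph{deterministic} if these vectors are Dirac masses. Its loss and its risk are
$$
\ell_h(x,k)=\sum_l h_l(x)\,\ell(l,k),\qquad L(h)=P\ell_h .
$$
\end{definition}

A learning rule maps samples to classifiers. It may depend on $\G$, $\ell$ and $\gamma$, but not on $P$.

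\begin{definition}[Margin risks]
For $\gamma>0$, the margin loss of $g$ is
$$
\phi_g(x,k)=\min\Big\{1,\ \max_{l\in\Y}\Big(\ell(l,k)-\frac{\Delta_g(x,k,l)}{\gamma}\Big)\Big\}\in[0,1],
$$
and $L_{\gamma,m}(g)=P_m\phi_g$. For $\gamma\ge0$, the indicator margin risks are
$\bar L_\gamma(g)=P\one_{\{f_g\le\gamma\}}$ and $\bar L_{\gamma,m}(g)=P_m\one_{\{f_g\le\gamma\}}$.
\end{definition}

For the standard cost, $\phi_g$ is the truncated hinge loss of $f_g$ used in \cite{KMS,G17,MLG}. In general, it is the additive margin loss of structured prediction \cite{CKMY}.

\subsection{Scale-sensitive capacity measures}

Let $\F$ be a class of real-valued functions on a set $\mathcal T$. The symbols $\sigma,\sigma_1,\sigma_2,\dots$ denote independent uniform signs.

\begin{definition}[Rademacher complexity]
For $\mathbf t_n\in\mathcal T^n$,
$$
\hat R(\F;\mathbf t_n)=\E_\sigma\Big[\sup_{f\in\F}\frac1n\sum_{i=1}^n\sigma_if(t_i)\Big].
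$$
We abbreviate $\hat R(\G;\mathbf Z_m)$ to $\hat R_m(\G)$.
\end{definition}

By Jensen's inequality, $n\hat R(\F;\mathbf t_n)$ cannot increase when points are removed.

\begin{definition}[Fat-shattering dimension]
For $\epsilon>0$, $\fat{\epsilon}(\F)$ is the supremum of the integers $n\ge0$ for which there are points $t_1,\dots,t_n$ and reals $b_1,\dots,b_n$ with the following property. For every $I\subset[n]$, some $f\in\F$ satisfies $f(t_i)\ge b_i+\epsilon$ for $i\in I$ and $f(t_i)\le b_i-\epsilon$ for $i\notin I$.
\end{definition}

Sorting the points of a shattered subset of $\Z$ by category gives
\begin{equation}
\label{eq:fat-sum}
\fat{\epsilon}(\G)\le\sum_{k=1}^C\fat{\epsilon}(\G_k).
\end{equation}

\begin{definition}[Pairwise dimension]
\label{def:pairwise}
For $\gamma\ge0$, $D_\gamma$ is the supremum of the integers $n\ge0$ for which there are triples $(x_i,k_i,l_i)_{i\le n}$ with the following property. For every $I\subset[n]$, some $g\in\G$ satisfies $\Delta_g(x_i,k_i,l_i)>\gamma$ for $i\in I$ and $\Delta_g(x_i,k_i,l_i)\le0$ for $i\notin I$.
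\end{definition}

No maximum over the categories enters this definition. In particular, $D_0$ is the Vapnik-Chervonenkis (VC) dimension of the comparisons $(x,k,l)\mapsto\one_{\{g_k(x)>g_l(x)\}}$.

\section{Contraction lemma for learning rules}
\label{sec:master}

The master lemma has two parts. The first one builds a classifier from an arbitrary objective function on $\G$. The second one applies it to a sequence of objectives that leads from the Rademacher process to the empirical margin risk.

\subsection{Master lemma}

For a bounded function $A:\G\to\mathbb R$ and $z\in\Z$, define
\begin{align*}
u_A(z)&=\inf_{g\in\G}\big\{A(g)+\phi_g(z)\big\}-\inf A,\\
r_A(z)&=\inf A-\E_\sigma\inf_{g\in\G}\Big\{A(g)-\frac{\sigma}{\gamma}\,g(z)\Big\}.
\end{align*}
Clearly $u_A(z)\in[0,1]$, and $r_A(z)\ge0$ by Jensen's inequality. The quantity $u_A(x,k)$ is small when some near-minimizer of $A$ selects $k$ at $x$ with a large margin. The quantity $r_A(x,k)$ is small when all the near-minimizers give about the same score to $k$ at $x$. The key observation is that two different categories cannot have both properties.

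\begin{lemma}[Pairing lemma]
\label{lem:pair}
For every bounded $A:\G\to\mathbb R$, there is a classifier $h_A$ such that
$$
\forall z\in\Z,\qquad \ell_{h_A}(z)\le u_A(z)+\min\{r_A(z),1\}.
$$
For the standard cost, $h_A$ can be taken to answer a category $k$ minimizing $u_A(x,k)+r_A(x,k)$.
\end{lemma}

\begin{proof}
We may suppose that $\inf A=0$. Fix $x$, and drop $x$ and the subscript $A$ from the notation. Let $v=u+r$ and $\Y'=\{k:u(k)<1\}$. We claim that
\begin{equation}
\label{eq:pair}
\forall k,l\in\Y',\qquad v(k)+v(l)\ge\ell(l,k)+\ell(k,l).
\end{equation}
Take $\eta>0$ with $\max\{u(k),u(l)\}+\eta<1$. Choose $g$ and $g'$ such that $A(g)+\phi_g(k)\le u(k)+\eta$ and $A(g')+\phi_{g'}(l)\le u(l)+\eta$. As $A\ge0$, both $\phi_g(k)$ and $\phi_{g'}(l)$ are smaller than $1$, so the truncation is inactive. Therefore
\begin{align*}
u(k)+\eta&\ge A(g)+\ell(l,k)-\frac{g_k-g_l}{2\gamma},\\
u(l)+\eta&\ge A(g')+\ell(k,l)-\frac{g'_l-g'_k}{2\gamma}.
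\end{align*}
In the infimum defining $r(k)$, use $g$ when $\sigma=1$ and $g'$ when $\sigma=-1$. For $r(l)$, make the opposite choice. This gives
\begin{align*}
r(k)&\ge-\frac{A(g)+A(g')}2+\frac{g_k-g'_k}{2\gamma},\\
r(l)&\ge-\frac{A(g)+A(g')}2+\frac{g'_l-g_l}{2\gamma}.
\end{align*}
When the four inequalities are added, all the scores and all the values of $A$ cancel. Letting $\eta$ tend to $0$ proves \eqref{eq:pair}.

Suppose that $\Y'$ is nonempty, and let $\nu$ be a probability vector on $\Y'$. Averaging \eqref{eq:pair} with respect to $\nu\otimes\nu$ gives
$$
\min_{l\in\Y'}\sum_k\nu_k\big(\ell(l,k)-v(k)\big)\le\sum_{k,l}\nu_k\nu_l\big(\ell(l,k)-v(k)\big)\le0 .
$$
By von Neumann's minimax theorem, some probability vector $\pi$ satisfies $\sum_l\pi_l\,\ell(l,k)\le v(k)$ for all $k\in\Y'$. For $k\notin\Y'$ we have $v(k)\ge1$, so the same inequality holds for any $\pi$. This also covers the case where $\Y'$ is empty. Set $h_A(x)=\pi$. Its loss is at most $\min\{u+r,1\}\le u+\min\{r,1\}$.

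For the standard cost, \eqref{eq:pair} shows that at most one category has $v(k)<1$. Thus $\pi$ can be the Dirac mass at a minimizer of $v$.
\end{proof}

\begin{lemma}[Interpolation lemma]
\label{lem:interp}
With every pair of sequences $\mathbf z_n,\mathbf z'_n\in\Z^n$ one can associate classifiers $h_t$ and functions $u_t,r_t:\Z\to[0,1]$, for $t\in[n]$, such that:
\begin{enumerate}
\item $h_t$, $u_t$ and $r_t$ depend only on $(z_i)_{i<t}$ and $(z'_i)_{i>t}$;
\item $\ell_{h_t}\le u_t+r_t$ on $\Z$;
\item $\displaystyle\sum_{t=1}^n\big(u_t(z_t)+r_t(z'_t)\big)\le\inf_{g\in\G}\sum_{i=1}^n\phi_g(z_i)+\frac n\gamma\hat R(\G;\mathbf z'_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
$$
A_t(g)=\sum_{i<t}\phi_g(z_i)-\frac1\gamma\sum_{i>t}\sigma_i\,g(z'_i),
$$
and set $h_t=\E_\sigma h_{A_t}$, $u_t=\E_\sigma u_{A_t}$ and $r_t=\E_\sigma\min\{r_{A_t},1\}$. The first property is immediate, and the second one follows from Lemma~\ref{lem:pair}. For $0\le t\le n$, let
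$$
\Phi_t=\E_\sigma\inf_{g\in\G}\Big\{\sum_{i\le t}\phi_g(z_i)-\frac1\gamma\sum_{i>t}\sigma_i\,g(z'_i)\Big\}.
$$
Since $A_t$ does not involve $\sigma_t$,
$$
\Phi_t-\E_\sigma\inf A_t=u_t(z_t),\qquad
\E_\sigma\inf A_t-\Phi_{t-1}=\E_\sigma r_{A_t}(z'_t)\ge r_t(z'_t).
$$
The left-hand side of the third property is thus at most $\Phi_n-\Phi_0$, which is its right-hand side.
\end{proof}

\subsection{Comparison with the state of the art}

Replacing one coordinate at a time is the classical proof of the contraction principle \cite{LT}. Its vector-valued version \cite{Maurer} bounds the complexity of the margin losses in terms of $\E_\sigma\sup_g\sum_{i,k}\sigma_{ik}g_k(x_i)$. Lemma~\ref{lem:interp} retains only the $n$ terms with $k=y_i$ among these $nC$ terms. The scalar view of $\G$ is used in \cite{LDZK,MLLK}, but there it is evaluated at the competing categories as well, through $L_\infty$ covers.

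Potentials that combine past losses with random future signs come from the minimax forecaster and the method of relaxations \cite{CS,RSS}. In the noise-free case, the idea that the scores of the demonstrated answers carry enough information underlies apprenticeship learning \cite{AN}. The new ingredient is Inequality~\eqref{eq:pair}. For the standard cost, it leaves one category uncontrolled at each point, and the learning rule answers precisely that category.

\section{Bound based on the Rademacher complexity}
\label{sec:rad}

\subsection{State of the art}

For the standard cost, the bound of Kuznetsov, Mohri and Syed \cite{KMS}, as formulated in \cite{G17}, states that with probability at least $1-\delta$, for all $g\in\G$,
\begin{equation}
\label{eq:KMS}
L(\mathrm{dr}_g)\le L_{\gamma,m}(g)+\frac{2C}\gamma\,\E\hat R\Big(\bigcup_k\G_k;(X_i)_{i\le m}\Big)+\sqrt{\frac{\ln(1/\delta)}{2m}} .
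\end{equation}
Foster and Rakhlin \cite{FR} replace $C$ with $\sqrt C$ times a power of $\ln m$, at the price of a worst-case Rademacher complexity. For suitably coupled components, Lei et al.\ \cite{LDZK} reduce the factor to a power of $\ln(mC)$. For general costs, the bounds of \cite{CKMY,MLLK} rely on a factor graph and depend on the number of its local labellings. Guarantees independent of $C$ are known for linear scores \cite{DS}.

\subsection{Removing the dependency on $C$}

\begin{theorem}
\label{thm:rad}
Let $\G$ satisfy Definition~\ref{def:scores}, let $\ell$ be any cost matrix and let $\gamma>0$. For even $m$, there is a learning rule whose output $\hat h$ satisfies, for every $P$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}
\label{eq:main}
L(\hat h)\le\inf_{g\in\G}L_{\gamma,m}(g)+\frac2\gamma\hat R_m(\G)+2\sqrt{\frac{\ln(4/\delta)}m}.
\end{equation}
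For every $m$, there is also a learning rule whose output $\tilde h$ satisfies, for every $P$,
\begin{equation}
\label{eq:main-mean}
\E L(\tilde h)\le\E\Big[\inf_{g\in\G}L_{\gamma,m}(g)+\frac1\gamma\hat R_m(\G)\Big].
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:interp} with both sequences equal to $\mathbf Z_m$, and let $\tilde h=\frac1m\sum_th_t$. As $h_t$ does not depend on $Z_t$, we have $\E L(h_t)=\E\ell_{h_t}(Z_t)$. The second and third properties then give \eqref{eq:main-mean}.

Now let $m=2n$, and apply the lemma to the two halves $\mathbf Z_n$ and $\mathbf Z'_n$ of the sample. Conditionally on $\mathbf Z'_n$, the variables $Pu_t-u_t(Z_t)$ are martingale differences in increasing order of $t$. Conditionally on $\mathbf Z_n$, the variables $Pr_t-r_t(Z'_t)$ are martingale differences in decreasing order of $t$. Each of them lies in a predictable interval of length $1$. By the Azuma-Hoeffding inequality, each of the two sums exceeds $a=\sqrt{\frac n2\ln(4/\delta)}$ with probability at most $\delta/4$. Moreover, $L(h_t)\le Pu_t+Pr_t$ and $n\hat R(\G;\mathbf Z'_n)\le m\hat R_m(\G)$. Hence, with probability at least $1-\delta/2$,
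$$
\sum_{t=1}^nL(h_t)\le\inf_{g\in\G}\sum_{i=1}^n\phi_g(Z_i)+\frac m\gamma\hat R_m(\G)+2a .
$$
Exchanging the two halves provides $n$ other classifiers, with the symmetric guarantee. Let $\hat h$ be the average of these $m$ classifiers. The risk is linear in the classifier, the sum of the two infima is at most $m\inf_gL_{\gamma,m}(g)$, and $4a/m=2\sqrt{\ln(4/\delta)/m}$. This proves \eqref{eq:main}.
\end{proof}

\subsection{Discussion}

Let $\mathbf X^{(k)}$ be the sequence of the $m_k$ descriptions of category $k$ in the sample. Splitting the supremum by category gives
$$
\hat R_m(\G)\le\sum_{k:\,m_k>0}\frac{m_k}m\,\hat R\big(\G_k;\mathbf X^{(k)}\big)\le C\,\hat R\Big(\bigcup_k\G_k;(X_i)_{i\le m}\Big).
$$
On average, the complexity term of \eqref{eq:main} is thus never larger than that of \eqref{eq:KMS}. Suppose that each $\G_k$ has complexity at most $\kappa n^{-\alpha}$ on every sequence of $n$ points, with $\alpha\in(0,1)$. By concavity, $\hat R_m(\G)\le\kappa(C'/m)^\alpha$, where $C'$ is the number of categories that occur in the sample.

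When the components share their parameters, $C$ can disappear altogether. Suppose that $g_y(x)$ is the output of a network fed with $x$ and a code of $y$. Then any bound on the Rademacher complexity of such real-valued networks becomes a guaranteed risk, for every set of outputs and every cost matrix.

The classifier $\hat h$ cannot be replaced with a decision rule of the class. The following example adapts the Cantor class of \cite{DS}.

\begin{proposition}
\label{prop:proper}
Consider the standard cost and $\gamma\in(0,\frac12)$. For every $m$, there is a class $\G$ with $M=1$ and $C\le16^m$ that has the following property. For every learning rule returning a decision rule $\mathrm{dr}_g$, or a mixture of such rules, there is a measure $P$ under which $\inf_gL_{\gamma,m}(g)=\hat R_m(\G)=0$ almost surely, and the mean risk of the rule is at least $\frac13$.
\end{proposition}

\begin{proof}
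Let $\X=[4m]$. The categories are a symbol $0$ and the subsets of $\X$ of cardinality $2m$. For such a subset $U$, let $g^U$ give the score $0$ to the category $0$, the score $1$ to the category $U$ at the points of $U$, and the score $-1$ in all the other cases. Under $P_U$, let $X$ be uniform on $\X\setminus U$ and let $Y=0$. Then $f_{g^U}(Z)=\frac12$, and all the functions of the class vanish on the sample.

Draw $U$ uniformly at random. Given a sample with $j\le m$ distinct points, every point lies outside $U$ with probability at least $(2m-j)/(4m-j)\ge\frac13$. For every $V$, the risk $|V\setminus U|/(2m)$ of $\mathrm{dr}_{g^V}$ therefore has conditional mean at least $\frac13$.
\end{proof}

\section{Bound based on the fat-shattering dimension}
\label{sec:fat}

In this section, the cost is the standard one. The Rademacher complexity is sensitive to oscillations much smaller than the margin. To reach the minimax rate for large classes, we need a bound that ignores them.

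\subsection{State of the art}

Let $d(\epsilon)$ be an upper bound on the dimensions $\fat{\epsilon}(\G_k)$. The $L_\infty$-norm bound of \cite{G17} has a control term of order $\sqrt{Cd(\gamma/8)/m}\,\ln(M^2m/\gamma^2)$. For $d(\epsilon)$ of order $\epsilon^{-p}$ and the truncated hinge loss, Theorem~3 in \cite{MLG} gives $\sqrt{C/m}\,(\ln C)^{(p+1)/2}$ if $p<2$. It gives $\sqrt C\,m^{-1/p}$ up to logarithmic factors if $p\ge2$. In the theory without scores, the sample complexity is governed by the Daniely--Shalev-Shwartz (DS) dimension \cite{DS,BCDMY,Pab}, but the usual way to bound that dimension, through the Natarajan dimension, costs a factor $\ln C$.

Two recent lines of work are close to what follows. Montasser \cite{Mon} and Hanneke and Shaeiri \cite{HS} use bagging for the adversarially robust learning of VC classes, and \cite{ALM} uses it for autoregressive learning. From them we take the vote over subsamples, and the device of fixing the worst perturbation after averaging. Here the perturbations are the competing categories. For $\gamma>0$, however, the comparisons form only a partial concept class \cite{AHHM}, and we need a different counting argument. For binary partial classes, Zou \cite{Zou} obtained the agnostic rate without logarithms, by a chaining argument with a stopping rule. The proof of Theorem~\ref{thm:dim} also uses a stopped chain, which it builds by boosting \cite{FS}.

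\subsection{Optimal dependency on $m$, $C$ and $\gamma$}

Fix $\gamma\ge0$. Call a finite sequence $\mathbf z$ in $\Z$ \emph{separable} if some $g\in\G$ satisfies $f_g>\gamma$ on all its terms. Let $g[\mathbf z]$ be any such function, or a fixed element of $\G$ if there is none. The subsequence of $\mathbf z$ indexed by $S$ is denoted by $\mathbf z_S$.

\begin{definition}[Pairwise vote]
Let $\mathbf z\in\Z^s$ and let $S$ be a uniformly distributed subset of $[s]$. At the point $x$, the classifier $B[\mathbf z]$ answers the category $k$ such that
$$
\forall l\ne k,\qquad\mathbb P_S\big(\Delta_{g[\mathbf z_S]}(x,k,l)>0\big)>\tfrac12 .
$$
There is at most one such category. If there is none, the answer is $1$.
\end{definition}

\begin{lemma}
\label{lem:vote}
Let $\mathbf z\in\Z^n$ be separable. There are at most $27D_\gamma$ indices $i$ such that $B[\mathbf z_{[n]\setminus\{i\}}]$ misclassifies $z_i$. Consequently, if $\bar L_\gamma(g)=0$ for some $g\in\G$, then
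$$
\E L\big(B[\mathbf Z_s]\big)\le\frac{27D_\gamma}{s+1}.
$$
\end{lemma}

\begin{proof}
Let $W$ be the set of these indices, and let $S$ be a uniform subset of $[n]$. For each $i\in W$, there is a category $l_i\ne y_i$ such that the triple $\theta_i=(x_i,y_i,l_i)$ satisfies
$$
\mathbb P\big(\Delta_{g[\mathbf z_S]}(\theta_i)>0\mid i\notin S\big)\le\tfrac12 .
$$
These triples do not depend on $S$. The random set $U=\{i\in W\setminus S:\Delta_{g[\mathbf z_S]}(\theta_i)>0\}$ has mean cardinality at most $|W|/4$. Independently of $S$, form a set $J$ by keeping each element of $W$ independently with probability $3/5$. By Jensen's inequality,
\begin{equation}
\label{eq:vote-lower}
\mathbb P(J\cap U=\emptyset)=\E\,(2/5)^{|U|}\ge(2/5)^{|W|/4}.
\end{equation}

Let $\mathcal H_J$ be the family of the sets $I\subset J$ for which some $g\in\G$ satisfies $\Delta_g(\theta_i)>\gamma$ on $I$ and $\Delta_g(\theta_i)\le0$ on $J\setminus I$. Its VC dimension is at most $D_\gamma$. By Lemma~\ref{lem:sauer},
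$$
|\mathcal H_J|\le\sum_{j\le D_\gamma}\binom{|J|}j\le10^{D_\gamma}\sum_j\binom{|J|}j10^{-j}=10^{D_\gamma}(11/10)^{|J|}.
$$
If $J\cap U=\emptyset$, then the function $g[\mathbf z_S]$ shows that $S\cap J\in\mathcal H_J$. Given $J$, the set $S\cap J$ is uniform among the subsets of $J$. Hence
\begin{equation}
\label{eq:vote-upper}
\mathbb P(J\cap U=\emptyset)\le10^{D_\gamma}\,\E\,(11/20)^{|J|}=10^{D_\gamma}(73/100)^{|W|}.
\end{equation}
Since $\frac14\ln\frac25-\ln\frac{73}{100}>0.0856>\frac{\ln10}{27}$, comparing \eqref{eq:vote-lower} and \eqref{eq:vote-upper} gives $|W|\le27D_\gamma$. The last assertion follows from the exchangeability of $s+1$ independent examples.
\end{proof}

\begin{theorem}
\label{thm:dim}
Let $\G$ satisfy Definition~\ref{def:scores}, let $\gamma\ge0$, and let $s\ge\max\{1,810D_\gamma\}$ be an integer. There is a randomized learning rule, returning a deterministic classifier $\hat h$, such that for every $P$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
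\begin{equation}
\label{eq:dim}
L(\hat h)\le\min_{g\in\G}\bar L_{\gamma,m}(g)+K\Big(\sqrt{\frac sm}+\frac{\ln(1/\delta)}{\sqrt{sm}}\Big).
\end{equation}
In particular, for $s=810D_\gamma+\lceil\ln(2/\delta)\rceil$, the control term is of order $\sqrt{(D_\gamma+\ln(2/\delta))/m}$.
\end{theorem}

\begin{proof}
Choose $g$ minimizing $\bar L_{\gamma,m}$. Let $R=\{i:f_g(Z_i)>\gamma\}$, $\rho=|R|/m$ and $\eta=\sqrt{s/m}$, so that the minimum in \eqref{eq:dim} is $1-\rho$. If $\rho\le\eta$, any classifier can be returned. Suppose from now on that $\eta<\rho\le1$, and let $T=\lceil\log_2(\rho/\eta)\rceil$.

\paragraph{First step: the rule}
We construct classifiers $h_1,\dots,h_T$ in turn. At step $t$, give each $i\in R$ the weight $16^{n_t(i)}$, where $n_t(i)$ counts the errors of $h_1,\dots,h_{t-1}$ on $Z_i$. Let $q_t$ be the probability measure on $R$ proportional to these weights. Draw a sequence of indices $I_t\in R^s$ from $q_t^s$, conditioned on the event that $h_t=B[\mathbf Z_{I_t}]$ has $q_t$-error at most $1/15$. Before conditioning, the mean of this error is at most $1/30$ by Lemma~\ref{lem:vote}. The event thus has probability at least $1/2$.

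Let $H_t$ be the plurality vote of $h_1,\dots,h_t$, with ties broken in a fixed way. The total weight at most doubles at each step. An example misclassified by $H_t$ is misclassified by at least $t/2$ voters, so its weight after step $t$ is at least $4^t$. Hence $H_t$ makes at most $2^{-t}|R|$ errors on $R$.

Set $\chi_0=0$, $\chi_t(x,y)=\one_{\{H_t(x)=y\}}$, $\xi_t=\chi_t-\chi_{t-1}$ and $e_t=P_m\chi_t-\rho$. Let $\tau$ be the first $t\in[T]$ such that $e_t\ge0$, or $T$ if there is none. The rule returns $\hat h=H_\tau$. We have $e_t<0$ for $t<\tau$, and $e_\tau\ge-\eta$ because $e_T\ge-\rho2^{-T}$. For $0\le t\le T$,
$$
\frac1m\sum_{i=1}^m\big|\chi_t(Z_i)-\one_{\{i\in R\}}\big|
=\frac2m\big|\{i\in R:\chi_t(Z_i)=0\}\big|+e_t\le2\rho2^{-t}+e_t .
$$
As $\xi_t^2=|\xi_t|$, the triangle inequality gives, with $e_t^+=\max\{e_t,0\}$,
\begin{equation}
\label{eq:increment}
\forall t\in[\tau],\qquad P_m\xi_t^2\le6\rho2^{-t}+e_t^+ .
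\end{equation}

\paragraph{Second step: deviation of an increment}
Fix integers $t,j\ge1$ whose sum $n=t+j$ satisfies $2^n<4/\eta$. Set
$$
\lambda_n=\frac{\eta\,2^{n/2}}4\le\frac12,\qquad b_n=4sn^2+\ln(1/\delta).
$$
For a deterministic sequence $\mathbf i\in[m]^{st}$, let $\xi$ be the function $\xi_t$ obtained by substituting $\mathbf i$ for $(I_1,\dots,I_t)$. It is defined for every sample, and depends only on the examples listed in $\mathbf i$. Conditionally on these, the other examples are independent with law $P$. The inequality $e^{w-w^2}\le1+w$, valid for $|w|\le\frac12$, gives $P\exp(\lambda_n\xi-\lambda_n^2\xi^2)\le\exp(\lambda_nP\xi)$. Apply Markov's inequality to the product of these exponentials over the unlisted examples, and use $\xi(Z_i)-P\xi\le2$ for the listed ones. With probability at least $1-e^{-b_n}$,
\begin{equation}
\label{eq:deviation}
P_m\xi-P\xi\le\lambda_nP_m\xi^2+\frac{b_n}{\lambda_nm}+\frac{2st}m .
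\end{equation}

We now pass to the indices drawn by the rule. Consider a sample for which $2^{-j}<\rho\le2^{1-j}$ and $t\le T$. For $t'\le t$, every atom of $q_{t'}$ is at most $16^{t-1}2^j/m$, and each conditioning costs a factor of at most $2$. Given such a sample, each value $\mathbf i$ of $(I_1,\dots,I_t)$ therefore has probability at most
$$
2^t\big(16^{t-1}2^j/m\big)^{st}\le16^{sn^2}m^{-st}.
$$
Sum over the $m^{st}$ values of $\mathbf i$. The probability that the sample is of this kind and that $\xi_t$ violates \eqref{eq:deviation} is at most $16^{sn^2}e^{-b_n}\le\delta\,3^{-n^2}$. The sum of these bounds over all pairs $(t,j)$ is smaller than $\delta$.

\paragraph{Third step: summation}
Suppose that none of these violations occurs, and let $j$ satisfy $2^{-j}<\rho\le2^{1-j}$. For $t\le\tau$, we have $2^t<2\rho/\eta$, so $n=t+j$ does satisfy $2^n<4/\eta$. Furthermore, $\rho2^{-t}\le2^{1-n}$ and $\eta\le\sqrt\eta\le2^{1-n/2}$. Substituting \eqref{eq:increment} into \eqref{eq:deviation} yields
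$$
P_m\xi_t-P\xi_t\le\frac{e_t^+}2+2^{-n/2}\Big((3+16n^2+4n)\,\eta+\frac{4\ln(1/\delta)}{\sqrt{sm}}\Big).
$$
We sum over $t\in[\tau]$. The series in $n$ converges, and $e_t^+=0$ for $t<\tau$. Therefore
$$
1-L(\hat h)=P\chi_\tau\ge\rho+e_\tau-\frac{e_\tau^+}2-K\Big(\eta+\frac{\ln(1/\delta)}{\sqrt{sm}}\Big).
$$
Since $e_\tau-e_\tau^+/2\ge-\eta$, this proves \eqref{eq:dim}.
\end{proof}

We can now state the minimax result. Let $d$ be a nonincreasing function from $(0,M]$ into the positive integers, and set
$$
\mathcal I_d(t)=\int_t^Md(\epsilon)\,\frac{\mathrm d\epsilon}\epsilon,\qquad
\mathcal E_d(m,C,\gamma)=\sup_\G\ \inf_{\hat h}\ \sup_P\Big\{\E L(\hat h)-\inf_{g\in\G}\bar L_\gamma(g)\Big\}.
$$
The first supremum is over the product classes, on any domain, with values in $[-M,M]^C$ and such that $\fat{\epsilon}(\G_k)\le d(\epsilon)$ for all $k$ and $\epsilon$. The infimum is over all learning rules, randomized or not.

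\begin{theorem}[Minimax excess risk]
\label{thm:minimax}
For every such function $d$, and all $C\ge2$, $m\ge1$ and $\gamma\in(0,M/24]$,
$$
\frac1K\min\Big\{1,\sqrt{\frac{C\,\mathcal I_d(12\gamma)}m}\Big\}
\le\mathcal E_d(m,C,\gamma)\le
K\min\Big\{1,\sqrt{\frac{C\,\mathcal I_d(c\gamma)}m}\Big\}.
$$
In particular:
\begin{enumerate}
\item if $d$ is constant, then $\mathcal E_d(m,C,\gamma)$ is of order $\min\{1,\sqrt{Cd\ln(M/\gamma)/m}\}$, up to absolute constants;
\item if $d(\epsilon)=\lfloor\kappa\epsilon^{-p}\rfloor$ with $p>0$ and $\kappa\ge M^p$, then it is of order $\min\{1,\sqrt{C\kappa\gamma^{-p}/m}\}$, up to constants that depend only on $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two special cases follow by evaluating the integrals.

\paragraph{Upper bound}
Lemma~\ref{lem:integral} and \eqref{eq:fat-sum} give $D_\gamma\le KC\,\mathcal I_d(c\gamma)$, and $\mathcal I_d(c\gamma)\ge1$. Apply Theorem~\ref{thm:dim} with $s=\max\{1,810D_\gamma\}$, integrate the tail bound, and use $\E\min_g\bar L_{\gamma,m}(g)\le\inf_g\bar L_\gamma(g)$.

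\paragraph{Lower bound: the class}
Form $\lfloor C/2\rfloor$ disjoint pairs of categories. A \emph{block} of size $q\ge1$ for the pair $(k,l)$ consists of $q$ points $x_1,\dots,x_q$. For an integer $b\in\{0,\dots,2^q-1\}$ with binary digits $b_1,\dots,b_q$, set
$$
g^b_k(x_i)=-M+3\gamma(2b+1+2b_i),\qquad g^b_l(x_i)=-M+3\gamma(2b+2).
$$
The other categories have score $-M$ on this block. Let $a_q=6\cdot2^q\gamma$. The values of $g_k^b$ and $g_l^b$ lie in an interval of length $a_q$, which is contained in $[-M,M]$ if $a_q\le M$. Both functions are pointwise nondecreasing in $b$. Thus neither family shatters two points, and neither shatters a point at a scale $\epsilon>a_q$.

Put $d=0$ on $(M,\infty)$. For each pair and each $q\ge1$, create $d(a_q)-d(a_{q+1})$ blocks of size $q$, and let $\X$ be their disjoint union. Each class $\G_k$ is obtained by choosing $b$ freely on each block of the pair that contains $k$. An unpaired category has constant score $-M$. Let $\G=\prod_k\G_k$. If $q_0$ is the smallest $q\ge1$ with $a_q\ge\epsilon$, then
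$$
\fat{\epsilon}(\G_k)\le\sum_{q\ge q_0}\big(d(a_q)-d(a_{q+1})\big)=d(a_{q_0})\le d(\epsilon).
$$
By summation by parts and monotonicity of $d$, the number of points is
$$
N=\lfloor C/2\rfloor\sum_{q\ge1}d(a_q)\ge\frac C3\,\mathcal I_d(12\gamma).
$$
If the same $b$ is used for $k$ and $l$ on a block, the winner at $x_i$ is $k$ when $b_i=1$ and $l$ when $b_i=0$. In both cases, $f_g$ equals $3\gamma/2$ at the winner. Hence every assignment to each point of a category of its pair is realized with a margin larger than $\gamma$.

\paragraph{Lower bound: the measures}
We conclude with Assouad's argument. Let $\beta=\frac14\min\{1,\sqrt{N/m}\}$. For $\omega\in\{-1,1\}^\X$, let $X$ be uniform on $\X$. Given $X=x$, let $Y$ take the two values of the pair of $x$ with probabilities $(1+\omega_x\beta)/2$ and $(1-\omega_x\beta)/2$. By construction, $\inf_g\bar L_\gamma(g)$ is the Bayes risk $(1-\beta)/2$.

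Changing one sign $\omega_x$ changes the law of the sample by a Kullback-Leibler divergence of $\frac mN\beta\ln\frac{1+\beta}{1-\beta}\le4m\beta^2/N\le\frac14$. By Pinsker's inequality, the total variation distance is at most $\frac12$. On average over $\omega$, every rule therefore misses the most probable category at $x$ with probability at least $\frac14$. Each such miss adds at least $\beta/N$ to the risk. For some $\omega$, the mean excess risk is thus at least $\beta/4$.
\end{proof}

\subsection{Discussion}

The second case of Theorem~\ref{thm:minimax} is the polynomial growth hypothesis of \cite{G17,MLG}. Their chained bounds change form at $p=2$. Relative to the indicator margin risk, the optimal rate has no such transition and no logarithmic factor.

This rate is out of reach of uniform bounds, even for product classes. By \cite{EA}, for large $C$ there is a family $\mathcal U$ of sets, with VC dimension bounded by an absolute constant, whose $(C-1)$-fold unions shatter $N\ge cC\ln C$ points. Take $\G_1=\{0\}$ and $\G_k=\{2\cdot\one_U-1:U\in\mathcal U\}$ for $k\ge2$. Let $X$ be uniform on these $N$ points, $Y=1$ and $\gamma<\frac12$. Then $\sup_g\{L(\mathrm{dr}_g)-\bar L_{\gamma,m}(g)\}$ is the total variation distance between $P$ and $P_m$, whose mean is of order $\min\{1,\sqrt{N/m}\}$. A uniform control term must therefore contain a factor $\sqrt{\ln C}$ that Theorem~\ref{thm:minimax} avoids.

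Theorem~\ref{thm:dim} also applies without a margin. Suppose that $g_y(x)$ is computed from $x$ and a code of $y$ by a ReLU network with $W$ weights and $\Lambda$ layers. Two scores are compared by two copies of the network, so that $D_0=O(W\Lambda\ln W)$ by the VC bound of \cite{BHLM}. One thus competes with the best such network, ties being counted as errors, at the rate $\sqrt{W\Lambda\ln(W)/m}$, whatever the set of outputs over which the score is maximized.

\section{Conclusions and further research}
\label{sec:conclusions}

The statistical cost of learning with a class of scores is at most that of the real-valued class $(x,y)\mapsto g_y(x)$. The number of categories matters only insofar as it makes this class larger. For independent component classes, this gives a minimax excess risk proportional to $\sqrt{C/m}$, whose dependency on the margin is described by an integral of the fat-shattering dimension.

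Our rules call for the exact minimization of nonconvex criteria and average over exponentially many signs or subsamples, and we make no claim about their running time. Finding efficient versions for specific classes is a natural next step. It is also open whether \eqref{eq:main} can be attained by a deterministic classifier, and whether its complexity term can be localized so as to give fast rates.

\appendix

\section{Basic results and technical lemmas}

\begin{lemma}[Sauer-Shelah lemma \cite{Sauer}]
\label{lem:sauer}
A family of subsets of an $n$-element set with VC dimension at most $D$ has at most $\sum_{j\le D}\binom nj$ members.
\end{lemma}

\begin{lemma}[After Theorem~1 in \cite{MV}]
\label{lem:MV}
There are absolute constants $K_0>0$ and $c_0\in(0,1]$ with the following property. Let $\F$ be a class of functions with values in $[-b,b]$, let $\mu$ be a finitely supported probability measure, and let $t\in(0,b)$. Then $\F$ can be covered by at most $(2b/t)^{K_0\cdot\fat{(c_0t)}(\F)}$ closed balls of radius $t$ in $L_2(\mu)$.
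\end{lemma}

The last lemma applies this bound across scales, in the spirit of \cite{RV}.

\begin{lemma}
\label{lem:integral}
Let $\G$ satisfy Definition~\ref{def:scores}. For every $\gamma>0$,
$$
D_\gamma\le112K_0\int_{c_0\gamma/32}^{\infty}\fat{\epsilon}(\G)\,\frac{\mathrm d\epsilon}\epsilon .
$$
\end{lemma}

\begin{proof}
Suppose that the integral is finite, and consider $n\ge1$ triples as in Definition~\ref{def:pairwise}. Let $\mu$ be the empirical measure of the $2n$ points $(x_i,k_i)$ and $(x_i,l_i)$. By Hoeffding's inequality, a maximal family of subsets of $[n]$ whose pairwise symmetric differences have cardinality at least $n/4$ has at least $e^{n/8}$ members. Let $\F\subset\G$ contain one function realizing each of them. If the sets realized by $g$ and $g'$ differ at $i$, then $|g-g'|>\gamma$ at $(x_i,k_i)$ or at $(x_i,l_i)$. Thus $|\F|\ge e^{n/8}$, and
\begin{equation}
\label{eq:separated}
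\mu(|g-g'|>\gamma)\ge\tfrac18\quad\text{for distinct } g,g'\in\F .
\end{equation}

For $j\ge0$, let $t_j=2^j\gamma/16$ and $d_j=\fat{(c_0t_j)}(\G)$. These integers are finite, nonincreasing and eventually zero. Set $j_0=0$. As long as $d_{j_p}>0$, let $j_{p+1}$ be the first $j$ such that $d_j\le d_{j_p}/2$. Let $Q$ be the index such that $d_{j_Q}=0$, and put $b_p=2^{p+3}t_{j_p}$. By downward induction on $p$, we construct sets $\F_p\subset\F$ and functions $\psi_p$ such that
\begin{equation}
\label{eq:invariant}
\forall g\in\F_p,\qquad\mu(|g-\psi_p|>b_p)\le\frac1{64}\sum_{q=p}^Q4^{-q}.
\end{equation}

Since $d_{j_Q}=0$, any two functions of $\G$ differ everywhere by less than $2c_0t_{j_Q}\le b_Q$. We can take $\F_Q=\F$ and any $\psi_Q\in\F$.

Given $\F_{p+1}$ and $\psi_{p+1}$, let $\bar g$ be the truncation of $g-\psi_{p+1}$ to $[-b_{p+1},b_{p+1}]$. Translation and truncation do not increase the fat-shattering dimension. By Lemma~\ref{lem:MV} and the pigeonhole principle, there are a function $\psi$ and a set $\F_p\subset\F_{p+1}$ such that $\|\bar g-\psi\|_{L_2(\mu)}\le t_{j_p}$ for all $g\in\F_p$, and
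\begin{equation}
\label{eq:loss}
\ln\frac{|\F_{p+1}|}{|\F_p|}\le K_0d_{j_p}\ln\frac{2b_{p+1}}{t_{j_p}}=K_0\ln(2)\,d_{j_p}\,(p+5+j_{p+1}-j_p).
\end{equation}
By Chebyshev's inequality, $\mu(|\bar g-\psi|>b_p)\le4^{-p}/64$. Hence \eqref{eq:invariant} holds with $\psi_p=\psi_{p+1}+\psi$.

As $b_0=\gamma/2$, any two functions of $\F_0$ satisfy $\mu(|g-g'|>\gamma)\le\frac1{24}$. By \eqref{eq:separated}, $\F_0$ is a singleton. Now $d_{j_p}\le2^{-p}d_0$ and $\sum_{p\ge0}(p+5)2^{-p}=12$, while $d_{j_p}\le2d_j$ for $j_p\le j<j_{p+1}$. Summing \eqref{eq:loss} over $p<Q$ gives
$$
\frac n8\le K_0\ln(2)\Big(12d_0+2\sum_{j\ge0}d_j\Big)\le14K_0\ln(2)\sum_{j\ge0}d_j .
$$
Finally, $d_j\ln2$ is at most the integral of $\fat{\epsilon}(\G)/\epsilon$ over $[c_0t_j/2,c_0t_j]$, and these intervals tile $[c_0\gamma/32,\infty)$.
\end{proof}

\end{document}
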